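\documentclass{amsart}
\usepackage{amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newcommand{\RR}{\mathbf{R}}
\newcommand{\BB}{\mathbf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}

\swapnumbers
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\title[Limits of minimal $\theta$-graphs]{Limiting behavior of minimal $\theta$-graphs\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Hoffman and White that describes the limit laminations and curvature blow-up sets of sequences of minimal $\theta$-graphs. The original proof controls the surfaces near the axis of rotation by two general boundary regularity theorems and a blow-up argument. We replace these by two explicit barriers for the rotational Jacobi field and the convexity of a function of one variable. The proof works for every smooth rotationally invariant metric on the ball.
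\end{abstract}

\maketitle

\section{Introduction}

A sequence of properly embedded minimal disks in a ball need not have bounded area or bounded curvature. Nevertheless, a subsequence converges to a minimal lamination outside the closed set where its curvatures blow up. Colding and Minicozzi~\cite{CM4} determined the general structure of such limits, and Meeks~\cite{Meeks} and White~\cite{W1} refined their description of the blow-up set. For disks whose rotated copies form a foliation, Hoffman and White~\cite{HW} obtained the following more detailed picture.

\begin{theorem}[Hoffman--White]\label{euclidean}
Let $\BB$ be the open unit ball of $\RR^3$, and let $Z$ be the part of the vertical axis in $\BB$. Let $D_n$ be properly embedded minimal disks in $\BB$ such that, for each $D=D_n$,
\begin{equation}\label{foliate}
\text{$Z\subset D$, and the rotations of $D\setminus Z$ about $Z$ foliate $\BB\setminus Z$.}
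\end{equation}
After passing to a subsequence, the following hold for some relatively closed set $K\subset Z$ and some minimal lamination of $\BB\setminus K$.
\begin{enumerate}[\upshape 1.]
\item $K$ is the set of points at which the curvatures of the $D_n$ blow up.
\item In $\BB\setminus K$, the $D_n$ converge smoothly to the lamination.
\item Every limit leaf is the part in $\BB$ of a catenoid with axis $Z$, or is a horizontal disk with its center removed.
\item $K$ is the set of centers of those disks.
\item For every non-limit leaf $L$, the rotations of $L\setminus Z$ foliate a component of the complement of the limit leaves in $\BB\setminus Z$. That complement is open, and all of its components arise in this way.
\end{enumerate}
\end{theorem}

Hoffman and White deduce this from a stronger result, stated below as Theorem~\ref{main}, in which the metric is any rotationally invariant one and the surfaces are not assumed to be regular along $Z$. We prove both theorems in full. We do not revisit the examples that are constructed in the later sections of~\cite{HW}.

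Away from $Z$ the surfaces are stable, so the difficulty lies at the axis. Suppose that no rotationally invariant leaf comes near a point of $Z$. One must show that the limit is smooth there and that the convergence is smooth as well. In~\cite{HW} this is done by quoting two theorems of White. (Our references are to the arXiv version.) The first \cite[Theorem 2.8]{HW} says that a properly embedded minimal surface that is a topological manifold-with-boundary along a smooth curve is smooth up to that curve. The second \cite[Theorem 6.1]{W2} uses the theory of area blow-up sets to remove the area hypothesis from Allard's boundary regularity theorem~\cite{Allard}. For a special family of Euclidean examples, Hoffman and White had earlier obtained curvature bounds at the axis from Rad\'o's theorem~\cite{HW0}. We know of no proof of the general result other than the one in~\cite{HW}.

\subsection{The simplifications in this paper}
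\begin{enumerate}[\upshape 1.]
\item Both of White's theorems are replaced by one direct estimate, Theorem~\ref{axis}. In $\RR^3$ the idea is as follows. The Jacobi field $J$ generated by the rotations is superharmonic, and $0<J\le r$, where $r$ is the distance to $Z$. Near the origin, the function
\[
 r\,(r+\eps^2-z^2)
\]
is subharmonic wherever it is positive. Hence a lower bound for $J$ on a band around the axis gives $J\ge cr$ all the way to the axis. A second barrier improves this to $J\ge r-Cr^\beta$ with $\beta>1$, and that forces the surface to be an ordinary graph with bounded gradient. No area bounds, tangent cones, or boundary regularity theory are needed.

\item The blow-up analysis of the rotationally invariant leaves is replaced by the observation that $r^2$ is a uniformly convex function of arclength along their meridians. See Lemma~\ref{caps}.
\end{enumerate}
Besides the maximum principle, the analytic input consists of the three standard interior results listed in Section~\ref{tools}.

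The arguments away from the axis, and the tangent-plane argument showing that curvature does blow up on $K$, are those of~\cite{HW}. We include them to make the proof complete. Comparing a Jacobi field with a cutoff function is the method of Korevaar's gradient estimate~\cite{Korevaar}; see~\cite{DLR} for graphs along a Killing field without zeros. The idea that barriers can carry an estimate across a set as thin as a line is suggested by~\cite{W2}, where the quantity estimated is area.

\subsection{An outline of the paper}
Section~\ref{graphs} defines $\theta$-graphs and states the general theorem. Section~\ref{estimate} contains the estimate at the axis. In Section~\ref{limits} we analyze the limit lamination and prove the two theorems. The Appendix constructs the coordinates that let us treat a general metric like the Euclidean one.

\section{$\theta$-graphs}\label{graphs}

From now on, $\BB$ carries a smooth Riemannian metric $g$ that is invariant under rotations about $Z$. We write $X=\partial/\partial\theta$ for the Killing field of the rotations and $\rho_Z$ for rotation by $\pi$. \emph{Invariant} means rotationally invariant, and a \emph{circle} is the orbit of a point of $\BB\setminus Z$.

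\begin{definition}[\cite{HW}]
A {\bf $\theta$-graph} is a surface $M\subset\BB\setminus Z$ given in cylindrical coordinates by $\theta=u(r,z)$, with $u$ a smooth real-valued function on an open subset of $\{r>0\}$. It is {\bf spanning} in an invariant open set $\OO\supset M$ if it meets every circle in $\OO$. Its {\bf double} is then
\[
 \widehat M=M\cup(Z\cap\OO)\cup\rho_ZM .
\]
\end{definition}

On a minimal surface with unit normal $\nu$ and second fundamental form $A$, the function $J=g(X,\nu)$ satisfies the Jacobi equation
\begin{equation}\label{jacobi}
 \Delta J=-\bigl(|A|^2+\Ric(\nu,\nu)\bigr)J .
\end{equation}
A $\theta$-graph is transverse to $X$, and we orient it so that $J>0$. Since it has a positive Jacobi field, a minimal $\theta$-graph is stable~\cite{FS}.

\begin{lemma}\label{halves}
Each disk $D$ in Theorem~\ref{euclidean} is the double of a spanning $\theta$-graph in $\BB$.
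\end{lemma}

\begin{proof}
The arc $Z$ divides $D$ into two disks, and by Schwarz reflection these are $M$ and $\rho_ZM$. By~\eqref{foliate}, the rotated copies of $M$ cover $\BB\setminus Z$, and any two are disjoint or equal. A rotation that preserves $M$ fixes its conormal at the origin and so is the identity. Thus $M$ meets each circle exactly once, and $(r,z)$ maps $M$ homeomorphically onto a half-disk. The Jacobian $\pm J/r$ of this map therefore does not change sign and is not identically zero. By~\eqref{jacobi} and the strong maximum principle, it never vanishes. Hence $\theta$ is a smooth function of $(r,z)$, and it has a real-valued branch because the half-disk is simply connected.
\end{proof}

\subsection{Limits of minimal spanning $\theta$-graphs}
The following are Theorem~2.10 and Corollary~2.11 of~\cite{HW}. Closures are taken in $\BB$. A \emph{limit leaf} is a leaf on which other local sheets of the lamination accumulate.

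\begin{theorem}\label{main}
Let $M_n$ be $g$-minimal spanning $\theta$-graphs in $\BB$. A subsequence converges smoothly on compact subsets of $\BB\setminus Z$ to a minimal lamination $\LL$ of that set. Let $\LL'$ be the collection of invariant leaves, let $F$ be their union, and let $K=Z\cap\overline F$. Then:
\begin{enumerate}[\upshape 1.]
\item Every leaf that is not invariant is a $\theta$-graph.
\item A circle that does not lie in an invariant leaf meets $\LL$ exactly once, and transversely.
\item A leaf is a limit leaf if and only if it is invariant.
\item In each component $\OO$ of $\BB\setminus\overline F$, the lamination consists of a single leaf $L$, which is a spanning $\theta$-graph in $\OO$. The set $\overline L\cap\OO$ is a smooth manifold with boundary $Z\cap\OO$, and the $\overline{M_n}\cap\OO$ converge to it smoothly on compact subsets of $\OO$.
\item Each component of $Z\setminus K$ lies in the boundary of a non-limit leaf and misses the closure of the union of the other leaves. Reflection in $Z$ extends that leaf smoothly.
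\item $\LL'$ extends smoothly to a lamination of $\BB$. Each $p\in K$ is in the closure of exactly one invariant leaf $L(p)$, and $L(p)\cup\{p\}$ is a smooth surface orthogonal to $Z$ at $p$.
\item The curvatures of the $M_n$ are uniformly bounded on compact subsets of $\BB\setminus K$, and they blow up at every point of $K$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{doubles}
The doubles $\widehat M_n$ converge smoothly in $\BB\setminus K$ to the lamination $\LL^*$ obtained from $\LL$ by replacing each non-invariant leaf by its double. The limit leaves of $\LL^*$ are the leaves of $\LL'$.
\end{corollary}

Here the double of $L\subset\OO$ is one leaf if $\OO$ meets $Z$, and two leaves otherwise.

\subsection{Three standard interior results}\label{tools}
For a point $q$ of a surface $M$, let $d_M(q)$ be the supremum of those $t\le1$ for which the closed intrinsic ball of radius $t$ about $q$ is compact.

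\begin{enumerate}
\item[(S)] \emph{Schoen's estimate}~\cite{Schoen}. For each compact $E\subset\BB$ there is a constant $C$ such that $|A|\,d_M\le C$ on $M\cap E$ for every two-sided stable minimal surface $M$ in $\BB$.

\item[(C)] \emph{Compactness} \cite[Appendix B]{CM4}. If properly embedded minimal surfaces $M_n$ in an open set have locally uniformly bounded curvatures, then a subsequence converges smoothly to a minimal lamination of that set. In particular, the lamination consists of the limits $q$ of points $q_n\in M_n$, and intrinsic disks of a fixed small radius about the $q_n$ converge smoothly to a disk in the leaf through $q$. Its tangent planes vary continuously.

\item[(R)] \emph{Regularity of graphs.} Let $f$ be a $C^1$ function on a planar disk with $|Df|\le1$, whose graph lies in a fixed compact part of a coordinate chart. Suppose that, off one straight line, $f$ is smooth and its graph is minimal. Then $f$ is smooth on the whole disk. On a smaller concentric disk, each derivative of $f$ is bounded in terms of the metric and the two radii.
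\end{enumerate}

The line in (R) is harmless. The minimal surface equation has the form $\operatorname{div}a(\cdot,f,Df)=b(\cdot,f,Df)$. When we integrate by parts on the two sides of the line, the boundary terms cancel because $Df$ is continuous. So $f$ is a weak solution on the whole disk, and (R) is the usual interior regularity theorem \cite[\S\S1.10--1.11]{Morrey}.

\section{An estimate at the axis}\label{estimate}

Fix $p\in Z$. We use smooth coordinates $(x,y,z)$ centered at $p$ in which the rotations have their usual form and
\begin{equation}\label{coordinates}
 g_{ij}=\delta_{ij}+O(r^2),\qquad |X|=r:=\sqrt{x^2+y^2}.
\end{equation}
On any minimal surface in this chart, away from $Z$, let
\[
 N=J/r=g(e,\nu),\qquad\text{where } e=X/r .
\]
Then $|N|\le1$, and the intrinsic gradient and Laplacian satisfy $|\nabla z|\le 2$ and
\begin{equation}\label{basic}
\begin{gathered}
 \Delta r=\frac{1-N^2}{r}+O(r),\qquad \Delta z=O(r),\\
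 N^2-O(r^2)\le|\nabla r|^2\le1+O(r^2).
\end{gathered}
\end{equation}
The implied constants do not depend on the surface. For the Euclidean metric the usual coordinates will do, and all the error terms vanish. For a general metric, see the Appendix.

\begin{theorem}\label{axis}
Let $\eps>0$ be sufficiently small, depending only on $g$ and $p$, and let $Q=\{r\le\eps^2,\ |z|\le2\eps\}$. For every $m\in(0,1]$ there is a $\tau>0$ with the following property. Suppose that a minimal $\theta$-graph $M$ meets every circle in $Q$, and that
\[
 J\ge m\quad\text{on } M\cap Q\cap\{r=\eps^2\}.
\]
Then, after a rotation about $Z$, the part of $M\cup Z\cup\rho_ZM$ in $\{r<\tau,\ |z|<\tau\}$ is a smooth minimal graph $y=f(x,z)$ with $|Df|\le1$, and $M$ is the half where $x>0$. The domain of $f$ contains $\{|x|<\tau/2,\ |z|<\tau\}$. On $\{|x|,|z|\le\tau/4\}$, each derivative of $f$ is bounded independently of $M$.
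\end{theorem}

Nothing is assumed about the behavior of $M$ at the axis. Since any single $\theta$-graph meeting every circle in $Q$ satisfies the hypothesis for some $m$, we obtain:

\begin{corollary}\label{regularity}
The double of a minimal spanning $\theta$-graph in $\OO$ is a smooth, properly embedded minimal surface in $\OO$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{axis}]
In the first two steps, $C$ denotes constants that depend only on $g$ and the chart. By~\eqref{jacobi},
\begin{equation}\label{super}
 0<J\le r\quad\text{and}\quad \Delta J\le CJ\qquad\text{on } M\cap Q.
\end{equation}
Note that $M\cap Q\cap\{r\ge t\}$ is compact for every $t>0$.

\medskip\noindent
{\bf Step 1: $N$ is bounded below.}
Let $\phi=r(r+\eps^2-z^2)$. On $Q$, the derivatives $\phi_z$, $\phi_{rz}$ and $\phi_{zz}$ are $O(\eps)$, and $\phi_{rr}=2$. Where $\phi>0$, we also have $r<\phi_r\le3\eps^2$. At such points, \eqref{basic} gives
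\begin{equation}\label{sub}
\begin{aligned}
 \Delta\phi&=\phi_r\,\Delta r+2|\nabla r|^2+O(\eps)\\
 &\ge(1-N^2)+2N^2-C\eps\ \ge\ 1-C\eps .
\end{aligned}
\end{equation}

We claim that $m\phi-J\le0$ on $M\cap Q$. This holds where $r=\eps^2$, because $\phi\le2\eps^4\le1$. It holds where $|z|=2\eps$, because $\phi<0$ there. Also $m\phi-J\le r$ everywhere. So if the claim fails, $m\phi-J$ attains a positive interior maximum. At that point $0<J<m\phi\le2m\eps^4$, and \eqref{super} and~\eqref{sub} give
\[
 0\ge\Delta(m\phi-J)\ge m(1-C\eps).
\]
For small $\eps$ this is a contradiction. Dividing $J\ge m\phi$ by $r$, we get
\begin{equation}\label{lower}
 N\ge c:=m\eps^2/2\qquad\text{on } M\cap Q\cap\{|z|\le\eps/2\}.
\end{equation}

\medskip\noindent
{\bf Step 2: $N$ tends to $1$ at a definite rate.}
Let $h=r-J=r(1-N)$, so that $0\le h\le r$. Fix $\beta\in(1,2)$ with $\beta^2<1+c$. In the region~\eqref{lower}, it follows from \eqref{basic} and~\eqref{super} that
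\[
 \Delta h\ge\frac{1-N^2}{r}-C\ge(1+c)\frac{h}{r^2}-C,
 \qquad
 \Delta r^\beta\le\beta^2r^{\beta-2}+C .
\]
Let $0<\sigma\le\min\{\eps^2,\eps/4\}$ and $|z_0|\le\sigma$, and consider
\[
 w=\sigma h-r^\beta-(z-z_0)^2
 \qquad\text{on } M\cap\{r\le\sigma,\ |z-z_0|\le\sigma\}.
\]
Since $\sigma h\le\sigma^2\le\sigma^\beta$, we have $w\le0$ where $r=\sigma$ or $|z-z_0|=\sigma$. Also $w\le r$. So if $w$ is positive somewhere, it attains a positive interior maximum. At that point $\sigma h>r^\beta$, and hence
\[
 0\ge\Delta w\ge(1+c-\beta^2)\,r^{\beta-2}-C\ge(1+c-\beta^2)\,\sigma^{\beta-2}-C .
\]
Fix $\sigma$, independently of $M$, so small that the right side is positive. Then $w\le0$. Taking $z=z_0$, we find that
\begin{equation}\label{decay}
 1-N\le r^{\beta-1}/\sigma\qquad\text{on } M\cap\{r\le\sigma,\ |z|\le\sigma\}.
\end{equation}

\medskip\noindent
{\bf Step 3: The double is a graph.}
Constants may now depend on $\eps$ and $m$, but not on $M$. Let $\alpha=(\beta-1)/2$. Since $M$ meets each circle in $Q$ once and transversely, it has the form $\theta=u(r,z)$ in the present coordinates. Along $M$,
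\[
 r\,d\theta-r\,du=g(\nu/N,\cdot),
\]
because both sides vanish on the tangent plane and equal $1$ on $e$. By~\eqref{coordinates}, $r\,d\theta=g(e,\cdot)+O(r^2)$. Moreover $|\nu/N-e|=\sqrt{1-N^2}/N$. Thus \eqref{lower} and~\eqref{decay} give
\[
 |Du|\le Cr^{\alpha-1}\qquad(0<r\le\sigma,\ |z|\le\sigma).
\]
This bound is integrable in $r$, so $u$ extends continuously to $r=0$. Rotate $M$ so that $u(0,0)=0$. If $r,|z|\le\tau\le\sigma$, then integration along the polygonal path through $(0,0)$, $(\tau,0)$, $(\tau,z)$, $(r,z)$ gives $|u(r,z)|\le C\tau^\alpha$.

The part of $M\cup Z\cup\rho_ZM$ in $\{r<\tau,\ |z|<\tau\}$ is parametrized by
\[
 \Phi(s,z)=(s\cos u,\ s\sin u,\ z),\qquad u=u(|s|,z),\quad |s|,|z|<\tau .
\]
For $s\ne0$,
\[
 \Phi_s=(\cos u,\sin u,0)+O(|s|^\alpha),\qquad \Phi_z=(0,0,1)+O(|s|^\alpha).
\]
These derivatives extend continuously to $s=0$. So $\Phi$ is $C^1$, and its differential is within $C\tau^\alpha$ of that of $(s,z)\mapsto(s,0,z)$. For a small $\tau$, independent of $M$, we therefore have $\partial x/\partial s\ge1/2$, and the image of $\Phi$ is a $C^1$ graph $y=f(x,z)$ with $|Df|\le1$ over a domain containing $\{|x|<\tau/2,\ |z|<\tau\}$. It is minimal off the line $x=0$. Now apply~(R).
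\end{proof}

\section{Properties of the limit lamination}\label{limits}

In this section we prove Theorem~\ref{main}, and then deduce Corollary~\ref{doubles} and Theorem~\ref{euclidean}.

The $M_n$ are stable and properly embedded in $\BB\setminus Z$. By (S) and (C), we may assume that they converge smoothly there to a lamination $\LL$. If $q_n\in M_n$ converges to a point $q$ of a leaf $L$, then $\liminf d_{M_n}(q_n)\ge d_L(q)$, since the convergence of disks in (C) can be continued along geodesics of $L$. Hence the estimate (S) holds for the leaves of $\LL$ as well.

\subsection{Away from the axis: Statements 1, 2 and 3}\label{away}
On a small disk in a leaf, $J$ is a limit of positive functions, for a suitable choice of normal. By~\eqref{jacobi} and the strong maximum principle, it is positive there or identically zero. So each leaf is either everywhere transverse to $X$, or everywhere tangent to $X$ and hence invariant. In particular, $F$ is the set where $X$ is tangent to $\LL$, and it is closed in $\BB\setminus Z$.

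Every circle meets every $M_n$, and so meets $\LL$. If the circle is not in $F$, all its intersections with $\LL$ are transverse. There can be only one, since two would produce two intersections with $M_n$ for large $n$. This is Statement~2.

Let $\OO$ be a component of $\BB\setminus\overline F$. It is invariant, and $\OO\setminus Z$ is connected. By Statement~2, the part of $\LL$ in $\OO$ is the graph of a smooth function $\theta=u(r,z)$ defined modulo $2\pi$, and this graph meets every circle in $\OO$. It is therefore a single leaf $L$, and not a limit leaf. The functions $u_n$ defining the $M_n$ converge to $u$ modulo $2\pi$, smoothly on compact sets. Thus $du=\lim du_n$ has no periods, and $u$ has a real-valued branch. This proves Statement~1 and the first sentence of Statement~4.

Finally, let $S$ be a circle in an invariant leaf $\Sigma$. Since $\Sigma$ has measure zero, there are circles outside $\Sigma$ that converge to $S$. Each contains a point of $\LL$, and these points accumulate on $S$. So $\Sigma$ is a limit leaf, and Statement~3 follows.

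\subsection{The non-invariant leaves at the axis: Statements 4 and 5}
With $\OO$ and $L$ as above, let $p\in Z\cap\OO$. Choose $\eps$ in Theorem~\ref{axis} so small that $Q\subset\OO$. The band $Q\cap\{r=\eps^2\}$ is a compact subset of $\OO\setminus Z$. On it, the $M_n$ converge smoothly to $L$, and $J>0$ on $L$. Hence $L$ and all the $M_n$ satisfy the hypothesis of Theorem~\ref{axis} with the same $m$.

In a fixed neighborhood of $p$, therefore, $\widehat L$ and the $\widehat M_n$ are smooth graphs over planes containing $Z$, with uniform bounds on all derivatives. By the Arzel\`a--Ascoli theorem, every subsequence of the $\widehat M_n$ has a further subsequence that converges smoothly near $p$ to a graph. Off $Z$ that graph agrees with $\widehat L$, so it is $\widehat L$. Thus the whole sequence converges, and the halves $\overline{M_n}$ converge smoothly to the half $\overline L$. This proves Statement~4.

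Each component of $Z\setminus K$ lies in one such $\OO$, so Statement~5 follows.

\subsection{The invariant leaves at the axis: Statement 6}
Fix $p\in K$, and use the coordinates of Section~\ref{estimate}.

\begin{lemma}\label{caps}
There are a constant $C$, an arbitrarily small $\delta>0$, and a neighborhood $U$ of $p$ with the following property. If $\Sigma$ is an invariant leaf, then every $q\in\Sigma\cap U$ lies on a graph
\begin{equation}\label{cap}
 \{z=f(r):0<r<\delta\}\subset\Sigma
 \quad\text{with}\quad |f|\le\delta,\quad |f'(r)|\le Cr^2 .
\end{equation}
\end{lemma}

\begin{proof}
A \emph{meridian} of $\Sigma$ is a curve in $\Sigma$ orthogonal to the circles. Since $\Sigma$ is a leaf, a meridian can be continued as long as it stays in a compact subset of $\BB\setminus Z$. Let $s$ be arclength along a meridian, and let a dot denote $d/ds$. The metric of $\Sigma$ has the form $ds^2+r^2dt^2$, so $r\Delta v=\frac{d}{ds}(r\dot v)$ for invariant functions $v$. Since $N=0$, equations~\eqref{basic} become
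\begin{equation}\label{ode}
 \frac{d^2}{ds^2}(r^2)=2+O(r^2),\qquad \frac{d}{ds}(r\dot z)=O(r^2).
\end{equation}
Take $\delta$ so small that the closed ball of radius $5\delta$ about $p$ is a compact subset of the chart, and that $d^2(r^2)/ds^2\ge1$ and $|\dot r|\le 2$ in it. If $U$ is small, all the arcs below remain in that ball.

Follow the meridian from $q$ in a direction for which $\dot r\le0$. By the convexity of $r^2$, within length $2r(q)$ it either reaches a point $q'$ where $\dot r=0$ and $r(q')\le r(q)$, or converges to a point of $Z$.

In the first case, convexity shows that $r\ge r(q')$ for length $\delta$ on both sides of $q'$. Hence $d_\Sigma(q')\ge\delta$, and (S) gives $|A(q')|\le C/\delta$. On the other hand, the curvature vector of the circle through $q'$ is minus the ambient gradient of $\log|X|=\log r$. It is normal to $\Sigma$ because $\dot r=0$. Thus $|A(q')|\ge1/(2r(q'))\ge1/(2r(q))$. If $U$ is small enough, these bounds are incompatible.

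So the meridian converges to a point of $Z$. Measure $s$ from that point. Both $r\dot r$ and $r\dot z$ tend to $0$ as $s\to0$, and $r\le2s$. Integrating~\eqref{ode}, we get
\[
 2r\dot r\ge s,\qquad r^2\ge s^2/2,\qquad |r\dot z|\le Cs^3
 \qquad(0<s\le2\delta).
\]
Thus $r$ increases from $0$ to a value greater than $\delta$, and $|dz/dr|\le2Cs^2\le4Cr^2$. Since $f(0^+)$ is close to $0$, we also have $|f|\le\delta$.
\end{proof}

Call a graph of the form~\eqref{cap} in an invariant leaf a \emph{cap}. With its center added, a cap is a $C^1$ graph over a disk in the $xy$-plane, with small gradient, and it is orthogonal to $Z$. By (R), it is smooth and minimal and satisfies uniform interior estimates.

Because caps lie in leaves of a lamination, any two are equal or disjoint. Distinct caps are therefore ordered by height, and the strong maximum principle shows that their centers are distinct too. Every sequence of caps has a convergent subsequence, and the limit is a cap because $F$ is closed in $\BB\setminus Z$. By Lemma~\ref{caps}, then, $\overline F$ coincides in $U$ with the union of a compact family of disjoint smooth minimal graphs, and the points of $K\cap U$ are their centers. Hence $\LL'$ extends smoothly to a lamination across $p$.

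Let $L(p)$ be the leaf containing the cap centered at $p$. Any invariant leaf $\Sigma$ contains at most two caps, because each cap is an end of the connected curve $\Sigma/\{\text{rotations}\}$. So if $p\in\overline\Sigma$, then $p$ is the center of one of them, and $\Sigma=L(p)$. For the same reason, $L(p)\cup\{p\}$ is a single smooth graph near $p$. This proves Statement~6.

\subsection{The blow-up set: Statement 7}
By (S) and Statement~4, the curvatures are uniformly bounded on compact subsets of $\BB\setminus K$. Suppose that, along a subsequence, they are bounded near some $p\in K$. By Corollary~\ref{regularity} and (C), a further subsequence of the $\widehat M_n$ converges to a lamination of a neighborhood of $p$. Its tangent plane at $p$ is tangent to $Z$, since $Z\subset\widehat M_n$. But the lamination contains the part of $L(p)$ near $p$, so by continuity that tangent plane is orthogonal to $Z$. This contradiction completes the proof of Theorem~\ref{main}.\qed

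\begin{proof}[Proof of Corollary~\ref{doubles}]
By Corollary~\ref{regularity}, Statement~7 and (C), every subsequence of the $\widehat M_n$ has a further subsequence that converges smoothly to a lamination of $\BB\setminus K$. That lamination is made up of $\LL$, $\rho_Z\LL$ and $Z\setminus K$, so it is $\LL^*$. Each $\widehat L$ is properly embedded in its component $\OO$, which meets no other leaves, so it contains no limit leaf. The leaves of $\LL'$ are limit leaves by Statement~3.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{euclidean}]
By Lemma~\ref{halves}, $D_n=\widehat M_n$ for minimal spanning $\theta$-graphs $M_n$. Take $K$ and $\LL^*$ from Theorem~\ref{main} and Corollary~\ref{doubles}. They give Statements~1 and~2 of Theorem~\ref{euclidean} at once.

The limit leaves are the invariant ones, and a connected minimal surface of revolution in $\RR^3$ lies in a catenoid or in a horizontal plane. Being a leaf, it fills a whole component of the intersection of that surface with $\BB\setminus Z$. This gives Statement~3. A catenoid stays away from its axis, so Statement~4 follows from Statement~6 of Theorem~\ref{main}. Finally, the components of the complement of the limit leaves in $\BB\setminus Z$ are the sets $\OO\setminus Z$, and each is foliated by the rotations of its spanning $\theta$-graph $L$. This is Statement~5.
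\end{proof}

\appendix
\section{Coordinates near the axis}

We verify \eqref{coordinates} and~\eqref{basic} for a general invariant metric. The axis is the fixed set of a group of isometries, so it is a geodesic. Take Fermi coordinates along it, centered at $p$, using a parallel orthonormal frame. Isometries commute with the exponential map, so the rotations have their usual form. The functions $g_{ij}-\delta_{ij}$ and their first derivatives vanish on $Z$.

In these coordinates $|X|=r\,b(r,z)$, where $b(t,z)=\sqrt{g_{22}(t,0,z)}=1+O(t^2)$. The function $b$ is smooth, and it is even in $t$ because $\rho_Z$ is an isometry. So $b(r,z)$ is a smooth function of $(x,y,z)$. Replace $(x,y,z)$ by $(bx,by,z)$. This change commutes with the rotations and agrees with the identity to second order along $Z$. Thus \eqref{coordinates} holds in the new coordinates, and the Christoffel symbols are $O(r)$. Consequently
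\[
 \Hess z=O(r),\qquad
 \Hess r=r\,d\theta^2+O(r)=\frac{g(e,\cdot)^2}{r}+O(r).
\]

On a minimal surface, the Laplacian of a function is the trace of its ambient Hessian over the tangent plane. The tangential part of $e$ has squared length $1-N^2$. This gives the formulas for $\Delta r$ and $\Delta z$. The ambient gradients of $r$ and $z$ have length $1+O(r^2)$. That of $r$ is orthogonal to $e$, so its component along $\nu$ is at most $\sqrt{1-N^2}$ times its length. The bounds on $|\nabla r|$ and $|\nabla z|$ follow, after shrinking the chart.

\end{document}
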